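\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{eg}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\An}{\mathbb A}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Tet}{Tet}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\wri}{wr}

\begin{document}

\title{Jones slopes and extremal length of near-adequate links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider links obtained from a $+$-adequate diagram by inserting one twist region that destroys adequacy. They include Lee's near-alternating links. We give a necessary and sufficient condition for Lee's formula for the degree of the colored Jones polynomial to hold. The threshold for the number of twists is a discrete extremal length of the all-$+$ state graph. Past the threshold we compute the degree exactly along an arithmetic progression of colors, and the extremal length itself gives a Jones slope.
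\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The degree of the colored Jones polynomial of a knot grows quadratically with the color. The Slope Conjecture \cite{Gar11a} and the Strong Slope Conjecture \cite{KT15} relate this growth to essential surfaces in the knot exterior. For a semi-adequate diagram one Kauffman state dominates, and the degree can be read off. Without adequacy the extreme terms of the state sum cancel, and the degree is much harder to find. Lee \cite{Lee} found it for \emph{near-alternating} links, in which one twist region has the wrong sign and is short compared with the rest of the diagram.

In this paper we determine exactly how short that twist region must be, and we find what replaces Lee's formula when it is longer. The rest of the diagram need not be alternating or highly twisted.

We use the conventions of \cite{Lee}. The $+$-resolution of a crossing is the one with coefficient $A$ in the Kauffman bracket. Applying it at all $c(D)$ crossings of a diagram $D$ gives the state graph $s_+(D)$, with $|s_+(D)|$ circles and one segment for each crossing. The diagram is \emph{$+$-adequate} if no segment has both ends on the same circle. Let $D^n$ be the blackboard $n$-cable of $D$ with a Jones--Wenzl idempotent on each component. The colored Jones polynomial of the link $K$ with diagram $D$ is
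\[
J_K(v,n)=\big((-1)^{n-1}v^{n^2-1}\big)^{\wri(D)}\langle D^{n-1}\rangle\big|_{A=v^{-1}},
\]
where $\wri(D)=c_+(D)-c_-(D)$ is the writhe. We write $d(n)$ for its minimum degree in $v$, and we put
\[
h_n(D)=-(n-1)^2c(D)-2(n-1)|s_+(D)|+\wri(D)(n^2-1).
\]
For large $n$ the function $d(n)$ is a quadratic quasi-polynomial \cite{GL05,Gar11b}. For a knot, the values of its quadratic coefficient form the set $js_K$ of \emph{Jones slopes} of the minimum degree.

\subsection{Near-adequate links}

\begin{defn}\label{d.near}
Let $D_0\subset S^2$ be a connected $+$-adequate diagram. Choose a square that meets $D_0$ in two vertical strands lying on the same circle $S$ of $s_+(D_0)$. Assume that the regions $R_-$ and $R_+$ of $D_0$ to the left and to the right of this pair of strands are distinct. Replace the two strands by a $2$-braid with $m\ge1$ crossings whose $+$-resolutions are vertical. We call the resulting diagram $D$ \emph{near-adequate, with $m$ twists}.
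\end{defn}

Thus $s_+(D)$ is $s_+(D_0)$ with $m$ parallel one-edged loops added. The two conditions on the square only exclude trivial cases. If the strands were on different circles then $D$ would be $+$-adequate, and if $R_-=R_+$ then the new crossings would be nugatory.

Let $z_\pm\in R_\pm$ be the midpoints of the vertical sides of the square. They lie in the same component $\Sigma$ of the complement of the state circles. Let $\Gamma$ be the plane graph whose vertices are the circles bounding $\Sigma$ and whose edges are the segments in $\Sigma$. Its faces are the regions of $D_0$ in $\Sigma$.

A \emph{route} is a simple cycle of $\Gamma$ that separates $z_-$ from $z_+$. Routes exist because $R_-\ne R_+$, and all of them pass through $S$. In formulas, a route stands for the indicator function of its vertex set. For functions on the vertices of $\Gamma$ we write
\[
f\cdot g=\sum_Cf(C)g(C),\qquad \|f\|^2=f\cdot f,\qquad |f|=\sum_Cf(C).
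\]

\begin{defn}
Let $f_*$ be the point of the convex hull of the routes that is closest to the origin. Set
\[
\rho=\|f_*\|^2,\qquad \lambda=|f_*|,\qquad \ell=\text{the length of a shortest route}.
\]
Let $\F_k$ be the set of functions that are sums of $k$ routes, with repetitions allowed. Let $p$ be the least positive integer with $pf_*\in\F_p$.
\end{defn}

The integer $p$ exists because $f_*$ is a rational point of a rational polytope. None of these quantities depends on $m$. Within the convex hull, $f_*$ is characterized by
\begin{equation}\label{e.var}
f_*\cdot\gamma\ge\|f_*\|^2\quad\text{for every route }\gamma.
\end{equation}
Hence $\rho$ is the maximum of $(\min_\gamma w\cdot\gamma)^2/\|w\|^2$ over nonzero weights $w\ge0$. In other words, $\rho$ is the \emph{vertex extremal length} of the family of routes, in the sense of Cannon \cite{Can94} and Schramm \cite{Sch93}.

Here is the relation to Lee's links. A weighted planar graph $G$ defines a surface $F_G$, with a disk for each vertex and a band with $\omega_i$ half twists for each edge of weight $\omega_i$. Suppose that $G$ is $2$-connected and has exactly one negative edge $e$, of weight $-m$, and that $D_0=\partial F_{G/e}$ is $+$-adequate. Then $D=\partial F_G$ is near-adequate. The graph $\Gamma$ is $G/e$ with each edge of weight $\omega_i$ divided into $\omega_i$ edges. Routes correspond to paths in $G\setminus e$ between the ends of $e$, and the length of a route is the total weight of the path.

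Let $t$ be the number of these paths, and let $\omega$ be the minimum over them of $2+\sum_i(\omega_i-2)$. A near-alternating diagram is a diagram of this kind that satisfies, among other conditions, $m\ge2$, $t>2$ and $\omega/t>m$. The main theorem of \cite{Lee} states that such a diagram has
\begin{equation}\label{e.lee}
d(n)=h_n(D)+2m(n^2-n).
\end{equation}

\subsection{The degree and the Strong Slope Conjecture}

Our main result gives the exact range of this formula.

\begin{thm}\label{t.sharp}
Let $K$ be a link with a near-adequate diagram $D$ with $m$ twists. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Formula \eqref{e.lee} holds for all $n\ge2$.
\item Formula \eqref{e.lee} holds for all sufficiently large $n$.
\item $\rho\ge m$ and $\ell\ge m+2$.
\end{enumerate}
\end{thm}

This contains Lee's theorem. Indeed, a near-alternating diagram has $\ell\ge\omega>tm\ge m+2$. Writing $f_*=\sum_{i=1}^tc_i\gamma_i$ as a convex combination of routes gives $\rho\ge\ell\sum_ic_i^2\ge\ell/t>m$.

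Past the threshold, the degree is governed by the function
\[
g(n)=h_n(D)+2\rho(n-1)^2+2(\lambda-2)(n-1).
\]

\begin{thm}\label{t.beyond}
Let $K$ be a link with a near-adequate diagram $D$ with $m>\rho$ twists. Then $d(n)-g(n)$ is bounded below, and the following hold.
\begin{enumerate}[\rm(a)]
\item For all sufficiently large $n\equiv1\pmod p$ we have $d(n)=g(n)$, and the coefficient of $v^{d(n)}$ is $\pm1$. This is also true when $m=\rho$ and $\lambda<m+2$.
\item If the lengths of all routes have the same parity, then $d(n)=g(n)+O(1)$.
\item Fix $D_0$ and the square. For all but finitely many $m$ we have $d(n)=g(n)+O(n)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c.slope}
Let $K$ be a knot with a near-adequate diagram $D$ with $m$ twists. Unless $\rho\ge m$ and $\ell=m+1$, the least element of $js_K$ is
\[
-2c_-(D)+2\min\{m,\rho\}.
\]
It is the only element of $js_K$ under condition {\rm(3)} of Theorem \ref{t.sharp}, and in cases {\rm(b)} and {\rm(c)} of Theorem \ref{t.beyond}.
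\end{cor}

\begin{eg}\label{x.pretzel}
For the pretzel link $P(-m,t_1,\dots,t_s)$ with all $t_i\ge2$, the graph $\Gamma$ is a wedge of cycles. So $\ell=\min_it_i$ and $\rho=1+\big(\sum_i(t_i-1)^{-1}\big)^{-1}$. The knot $P(-2,3,7)$ has $\rho=5/2$ and $\ell=m+1$. Up to sign its nonzero Jones slope is $37/2$ \cite{Gar11a}, whereas the formula of Corollary \ref{c.slope} would give $20$. The exception in the corollary is therefore needed.
\end{eg}

\begin{eg}
Let $G\setminus e$ be a grid. It consists of $s\ge2$ internally disjoint paths between the ends of $e$, each with $b\ge2$ edges of weight $w\ge1$, and of rungs of positive weight joining neighboring paths at each interior level. By \eqref{e.var}, $f_*$ is the average of the $s$ paths, so $\ell=\lambda=bw$ and $\rho=1+(bw-1)/s$. Thus \eqref{e.lee} holds for all $n$ exactly when $m\le\min\{1+(bw-1)/s,\ bw-2\}$. On the other hand $t\ge s^b$ and $\omega\le bw$, so for large $b$ no $m$ satisfies $\omega/t>m$.
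\end{eg}

Theorem \ref{t.sharp} also extends the range in which $F_G$ is known to be a Jones surface.

\begin{cor}\label{c.ssc}
Let $G$ be a $2$-connected weighted planar graph with one edge $e$ of weight $-m\le-2$ and all other weights at least $2$. Suppose that $G\setminus e$ has no bridge and that $\partial F_G$ is a knot $K$. If $\rho\ge m$ and $\ell\ge m+2$, then $K$ satisfies the Strong Slope Conjecture.
\end{cor}

\subsection{Known results}

Apart from \cite{Lee}, the closest work is that of Garoufalidis, Lee and van der Veen \cite{GLV}, which extends \cite{LV16}. They compute the degree and prove the Strong Slope Conjecture for pretzel and Montesinos knots with one negative tangle, under parity assumptions that may be dropped at the cost of excluding some colors. Their quantity $s(q)$ is $\rho-m$ in Example \ref{x.pretzel}. So the threshold was known for those knots, and what is new here is its form for an arbitrary state graph, together with the complete converse in Theorem \ref{t.sharp}.

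Lee and van der Veen \cite{LV20} showed that for certain $3$-tangle pretzel knots, cancellation changes the linear term of the degree on one residue class. Hence the parity hypothesis in Theorem \ref{t.beyond}(b) cannot be removed. The extreme coefficients of the Jones polynomial of an almost alternating diagram, where $m=1$ and $n=2$, were found by Dasbach and Lowrance \cite{DL18}.

We take from \cite{Lee} the idea of applying fusion to the one bad twist region. We evaluate the rest of the diagram by a shadow state sum with large colors. For alternating diagrams, the quadratic form that results is essentially the one that Garoufalidis and L\^e \cite{GL15} obtained from $R$-matrices in their work on tails. The main new step is to minimize this form when the colors of $R_-$ and $R_+$ differ by a prescribed amount.

Some questions remain open. We do not find the true degree in general when $\rho\ge m$ and $\ell=m+1$. We do not know whether exceptional values of $m$ occur in Theorem \ref{t.beyond}(c). We do not construct Jones surfaces when $m>\rho$.

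\subsection*{Organization}
Section \ref{s.skein} collects the skein theory that we need. In Section \ref{s.slopes} we reduce the degree to a minimization problem for sums of routes. We solve this problem in Section \ref{s.threshold}, where Theorems \ref{t.sharp} and \ref{t.beyond} and Corollary \ref{c.slope} are proved. Corollary \ref{c.ssc} is proved in Section \ref{s.surface}.

\section{Graphical skein theory}\label{s.skein}

References for this section are \cite{KL94,Lic97,MV94}. We expand rational functions of $A$ at $A=\infty$, and write $\deg$ and $\lt$ for the degree and the leading term. Let $[x]=(A^{2x}-A^{-2x})/(A^2-A^{-2})$. Let $\Delta_x=(-1)^x[x+1]$ and $\theta(x,y,z)$ be the brackets of the colored unknot and the colored theta graph. Then
\begin{equation}\label{e.lts}
\lt\,[x]!=A^{x^2-x},\qquad \lt\Delta_x=(-A^2)^x,\qquad \lt\theta(x,y,z)=(-A^2)^{(x+y+z)/2}.
\end{equation}
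A triple of colors is \emph{admissible} if it has even sum and satisfies the triangle inequalities. For an admissibly colored tetrahedron, let $\alpha_1,\dots,\alpha_4$ be the half sums of the colors at the vertices, and let $\beta_1,\beta_2,\beta_3$ be the half sums along the $4$-cycles. Its bracket is
\begin{equation}\label{e.tet}
\Tet=\frac{\prod_{i,j}[\beta_j-\alpha_i]!}{\prod_{\text{edges}}[\text{color}]!}
\sum_{s=\max\alpha_i}^{\min\beta_j}\frac{(-1)^s[s+1]!}{\prod_i[s-\alpha_i]!\prod_j[\beta_j-s]!}.
\end{equation}

Fix $n\ge1$, and regard $D_0$ as a diagram in the annulus $\An=S^2\setminus\{z_-,z_+\}$. Cutting along the horizontal arc from $z_-$ to $z_+$ in the square gives a $2$-tangle $T$. By fusion, its $n$-colored version is $T^n=\sum_{k=0}^n\tau_kP_k$. Here $\tau_k=\tau_k(n)\in\mathbb Q(A)$, and $P_k$ is the idempotent that factors through the color $2k$. The planar closure of $P_k$ is $\Delta_{2k}$, and each inserted crossing acts on $P_k$ by
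\[
\mu_k=(-1)^{n-k}A^{2k(k+1)-n(n+2)}.
\]
Therefore
\begin{equation}\label{e.fusion}
\langle D^n\rangle=\sum_{k=0}^n\Delta_{2k}\,\mu_k^m\,\tau_k.
\end{equation}

Place a strand colored $N\ge2n$ next to $T^n$. For $0\le k\le n$, consider the trace of the result on the multiplicity space of the color $N+2k$. On this space $P_i$ has rank one if $i\ge k$ and is zero otherwise. So the trace is
\[
Z_k=\tau_k+\tau_{k+1}+\dots+\tau_n,
\]
\emph{independently of $N$}. The shadow formula of Kirillov and Reshetikhin computes this trace in the basis of fusion trees; see \cite{KR89}, \cite[Chapter 11]{KL94} and \cite{Cos14}. It states that
\begin{equation}\label{e.shadow}
Z_k=\sum_h\ \prod_{\text{regions }R}\Delta_{h(R)}^{\chi(R)}\prod_{\text{edges}}\theta(n,h(R),h(R'))^{-1}\prod_{\text{crossings }c}W_c.
\end{equation}
The regions, edges and crossings are those of $D_0\subset\An$. Thus $\chi(R_\pm)=0$, and $\chi(R)=1$ for the other regions. The sum is over colorings $h$ of the regions with $h(R_-)=N$ and $h(R_+)=N+2k$ such that $(n,h(R),h(R'))$ is admissible for the two sides $R,R'$ of each edge. At a crossing $c$, let $x,x'$ be the colors of the two corners joined by the $+$-resolution, and let $y,y'$ be the other two colors. Then
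\[
W_c=(-1)^{(y+y'-x-x')/2}A^{(y(y+2)+y'(y'+2)-x(x+2)-x'(x'+2))/2}\,\Tet,
\]
where the pairs of opposite edges of the tetrahedron are colored $(n,n)$, $(x,x')$ and $(y,y')$.

We will let $N\to\infty$ with $n$ and the differences $h-N$ fixed. At a crossing put
\[
X=\tfrac{x+x'}2,\qquad Y=\tfrac{y+y'}2,\qquad \xi=\tfrac{x-x'}2,\qquad \eta=\tfrac{y-y'}2,\qquad j=Y-X.
\]
Every edge has two ends. So by \eqref{e.lts}, the product of the $\theta$'s in \eqref{e.shadow} has leading term $\prod_c(-A^2)^{n+X+Y}$. We absorb it by setting $\widehat W_c=(-A^2)^{-(n+X+Y)}W_c$.

\begin{lem}\label{l.crossing}
Let $N$ be large. If $j\ge0$, then
\[
\lt\widehat W_c=(-A^2)^{-X}A^{\,n^2-(n-j)^2-\xi^2+\eta^2}.
\]
If $j<0$, then $\deg\widehat W_c=-2X+4jN+O(1)$.
\end{lem}

\begin{proof}
The three numbers $\beta$ in \eqref{e.tet} are $X+Y$, $n+X$ and $n+Y$. Raising $s$ by one raises the degree of the summand by $4N+O(1)$, so the last summand dominates. For $j\ge0$ it has $s=n+X$, and its contribution to $\Tet$ is
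\[
(-1)^{n+X}\,\frac{[n+X+1]!\ \prod_{\pm,\pm}\big[\frac{n+j\pm\xi\pm\eta}2\big]!\,\big[\frac{X+Y-n\pm\xi\pm\eta}2\big]!}
{[n]!^2\,[x]!\,[x']!\,[y]!\,[y']!\,[Y-n]!\,[j]!}.
\]
Count the factorials in the denominator negatively. Then the arguments of the factorials add up to $1$, and their squares add up to $2j(n-Y)+2(n+X)+1$. So
\[
\lt\Tet=(-A^2)^{n+X}A^{2j(n-Y)}.
\]
The monomial in front of $\Tet$ in $W_c$ is $(-A^2)^jA^{j(X+Y)+\eta^2-\xi^2}$, and the first claim follows. For $j<0$, exchanging $(x,x')$ and $(y,y')$ gives $\deg\Tet=2(n+Y)-2j(n-X)$. This yields the second claim.
\end{proof}

\section{Jones slopes}\label{s.slopes}

Let $H_n(D)=c(D)n^2+2n|s_+(D)|$. A function $f\in\F_k$ determines $k$, since $k=f(S)$. For such a function put
\[
E(f)=\sum_C\binom{f(C)+1}2,\qquad \Psi(f)=E(f)-m\binom{k+1}2-k,\qquad \varepsilon(f)=(-1)^{|f|+mk}.
\]
Let $\psi_n$ be the minimum of $\Psi$ on $\F_0\cup\dots\cup\F_n$. Let $\varepsilon_n$ be the sum of $\varepsilon(f)$ over the functions $f$ that attain this minimum. Theorems \ref{t.sharp} and \ref{t.beyond} will follow from the next result, which has no hypothesis on $m$.

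\begin{thm}\label{t.bracket}
For every near-adequate diagram $D$ with $m$ twists and every $n\ge1$,
\[
\langle D^n\rangle=\pm\,\varepsilon_n\,A^{H_n(D)-2m(n^2+n)-4\psi_n}+\text{terms of lower degree}.
\]
In particular $d(n+1)\ge h_{n+1}(D)+2m(n^2+n)+4\psi_n$, with equality if and only if $\varepsilon_n\ne0$.
\end{thm}

\subsection{Overview}
In view of \eqref{e.fusion}, we need the leading term of $Z_k$. In Section \ref{ss.simplify} we split the degree lost by a term of \eqref{e.shadow} into three parts. They come from the level sets of the coloring, from the state circles, and from the segments. In Section \ref{ss.bound} we show that the level sets provide $k$ routes, and that the loss is at least the value of $E$ on their sum. In Section \ref{ss.dominate} we show that each minimizer of $E$ on $\F_k$ comes from exactly one dominating term. Until Section \ref{ss.proof} we fix $0\le k\le n$.

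\subsection{Simplifying the state sum}\label{ss.simplify}

Draw the circles and segments of $s_+(D_0)$ in $\An$. Their complementary regions correspond to the regions of $D_0$. The two \emph{sides} of a segment are the corners joined by the $+$-resolution. The other two corners lie \emph{behind} its ends, across the circles.

Each circle bounds a unique disk in $\An$, which we call its inside. Let $\dep(R)$ be the number of circles that have $R$ inside them, and write
\[
h(R)=N+n\dep(R)+2a(R).
\]
For large $N$, the colorings in \eqref{e.shadow} correspond to the integer functions $a$ with $a(R_-)=0$ and $a(R_+)=k$ that satisfy
\begin{equation}\label{e.mono}
0\le a(\text{outer region})-a(\text{inner region})\le n\quad\text{along every arc of every circle}.
\end{equation}
We call these functions \emph{labelings}. They form a finite set that does not depend on $N$.

Let the sides of a segment $c$ have labels $a_c$ and $a_c+\phi_c$, where $\phi_c\ge0$. Consider an end of $c$ on a circle $C$, with label $b$ behind it. Put
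\[
u=\begin{cases}a_c-b&\text{if $c$ is outside $C$},\\ n+a_c-b&\text{if $c$ is inside $C$}.\end{cases}
\]
By \eqref{e.mono} we have $0\le u\le u+\phi_c\le n$. Let $u_c,u_c'$ be the values at the two ends of $c$. In both cases, the color behind the end equals the smaller side color plus $n-2u$. So in Lemma \ref{l.crossing} we have
\[
\xi^2=\phi_c^2,\qquad \eta^2=(u_c-u_c')^2,\qquad j=n-u_c-u'_c-\phi_c.
\]
Call a labeling \emph{regular} if $u_c+u_c'+\phi_c\le n$ for every $c$. Define
\begin{align*}
Q(a)&=\sum_c\big(\phi_c^2+\phi_c(u_c+u_c')+2u_cu_c'\big),\\
\Lambda(a)&=\sum_c(2a_c+\phi_c)-2\sum_R\chi(R)a(R),
\end{align*}
and let $\loss(a)=\frac12\big(Q(a)+\Lambda(a)\big)$.

\begin{lem}\label{l.term}
For large $N$, the term of \eqref{e.shadow} given by a regular labeling $a$ has leading term
\[
(-1)^{n|s_+(D_0)|+\Lambda(a)}A^{H_n(D_0)-4\loss(a)}.
\]
The degree of the term given by any other labeling tends to $-\infty$ as $N\to\infty$.
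\end{lem}

\begin{proof}
Since $2a_c+\phi_c$ is the sum of the labels on the sides of $c$, the expression $\Lambda$ is linear on functions of the regions. It vanishes on constants, because $\sum_R\chi(R)-c(D_0)=\chi(\An)=0$. In the same way it equals $-2$ on the indicator function of the inside of a circle. Hence
\[
\sum_R\chi(R)h(R)-\sum_cX=-\tfrac12\Lambda(h)=n|s_+(D_0)|-\Lambda(a).
\]
We also have $\sum_c\big((n-j)^2+\xi^2-\eta^2\big)=2Q(a)$. Now apply \eqref{e.lts} and Lemma \ref{l.crossing}.
\end{proof}

For $i\in\mathbb Z$, define the open set $U_i\subset\An$ to be the union of
\begin{itemize}
\item the regions with label at least $i$,
\item the open segments that have such regions on both sides, and
\item the circles that are adjacent only to such regions.
\end{itemize}
A \emph{boundary segment} of $U_i$ is a segment with exactly one side in $U_i$. Let $b_i$ be the number of boundary segments. The Euler characteristic of $U_i$ is the sum of $\chi(R)$ over its regions minus the number of its open segments. So the value of $\Lambda$ on the indicator function of $\{a\ge i\}$ is $b_i-2\chi(U_i)$, and
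\begin{equation}\label{e.levels}
\Lambda(a)=\sum_i\big(b_i-2\chi(U_i)\big),\qquad \sum_ib_i=\sum_c\phi_c.
\end{equation}
For a circle $C$ put
\[
B_C=\sum_{\text{ends of segments on }C}\left(\binom{u+\phi_c}2-\binom u2\right).
\]
Then $Q(a)=\sum_c(\phi_c+2u_cu_c')+\sum_CB_C$. Together with \eqref{e.levels}, this gives
\begin{equation}\label{e.split}
\loss(a)=\sum_i\big(b_i-\chi(U_i)\big)+\frac12\sum_CB_C+\sum_cu_cu_c'.
\end{equation}

\subsection{Level sets and state circles}\label{ss.bound}

For a route $\gamma$, remove from $\An$ its segments and the closed disks bounded by its circles. Let $\Omega(\gamma)$ be the remaining component that contains $R_+$. It is an open annulus.

\begin{lem}\label{l.level}
Let $a$ be a labeling.
\begin{enumerate}[\rm(a)]
\item If $i\le0$ or $i>k$, then $b_i-\chi(U_i)\ge0$. Equality holds if and only if $U_i=\An$ in the first case, and $U_i=\emptyset$ in the second.
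\item If $1\le i\le k$, then some route $\gamma_i$ consists of boundary segments of $U_i$ and satisfies $b_i-\chi(U_i)\ge|\gamma_i|$. Equality holds if and only if $U_i=\Omega(\gamma_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
A component $\Omega$ of $U_i$ is a face of the plane graph formed by the circles and segments that are not in $U_i$. Let $b(\Omega)$ be the number of segments on its boundary walks. These are boundary segments, and $\sum_\Omega b(\Omega)=b_i$. Also, $\chi(\Omega)$ is $2$ minus the number of boundary walks and punctures $z_\pm$ of $\Omega$.

A boundary walk is either a whole circle, or it alternates between segments and arcs of circles. In the second case it has at least two segments, because $D_0$ is $+$-adequate.

Suppose that a walk is a whole circle $C$. If $\Omega$ were inside $C$, then all the inner regions along $C$ would have label at least $i$. By \eqref{e.mono} so would the outer ones, and $C$ would be contained in $U_i$. Thus $\Omega$ is outside $C$. It follows that if all the walks of $\Omega$ are circles, then $\Omega$ is $\An$ with some disks removed, and has both punctures. We obtain three cases.
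\begin{itemize}
\item If $\Omega$ has no puncture, then $b(\Omega)\ge2$ and $\chi(\Omega)\le1$.
\item If $\Omega$ has one puncture, then $b(\Omega)\ge2$ and $\chi(\Omega)\le0$.
\item If $\Omega$ has both punctures, then $\chi(\Omega)\le0$, with equality only if $\Omega=\An$.
\end{itemize}
So $b(\Omega)-\chi(\Omega)>0$ unless $\Omega=\An$. This proves (a).

Now let $1\le i\le k$, and let $\Omega$ be the component that contains $R_+$. The faces of $\Gamma$ in $\Omega$ include $R_+$ but not $R_-$. The mod $2$ boundary of this set of faces is an edge-disjoint union of simple cycles, and one of them must separate $z_-$ from $z_+$. Take it as $\gamma_i$. Then
\[
b_i-\chi(U_i)\ge b(\Omega)-\chi(\Omega)\ge b(\Omega)\ge|\gamma_i|.
\]
Equality means that $U_i=\Omega$, that $\Omega$ has a single boundary walk, and that the segments of this walk are those of $\gamma_i$. This says that $U_i=\Omega(\gamma_i)$.
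\end{proof}

The next lemma accounts for the interaction of routes that pass through the same circle.

\begin{lem}\label{l.circle}
Let $0\le r\le n$. If the labels of two outer regions along a circle $C$ differ by at least $r$, then $B_C\ge2\binom r2$.
\end{lem}

\begin{proof}
Go around $C$, and record the outer label $\alpha$ and the inner label $\beta$. Subtract a constant from both so that $\min\alpha=0$. Then $M=\max\alpha\ge r$. The label $\alpha$ changes only at outside segments, and $\beta$ changes only at inside segments.

Break each change into unit steps. Consider a step in which $\alpha-\beta$ moves between $y$ and $y+1$, so that $0\le y<n$. It contributes $y$ to $B_C$ if $\alpha$ changes, and $n-1-y$ if $\beta$ changes. In both cases this is the absolute change of
\[
\Pi(\alpha,\beta)=\binom{\alpha-\beta}2+(n-1)\beta.
\]
Put $\Pi_+=\Pi(\alpha,\max\{\beta,0\})$. The absolute change of $\Pi_+$ in a step is at most that of $\Pi$. Indeed, a step of $\beta$ within the range $\beta\le0$ leaves $\Pi_+$ fixed. A step between $\alpha$ and $\alpha+1$ with $\beta<0$ changes $\Pi_+$ by $\alpha\le\alpha-\beta$. In all other steps $\Pi_+=\Pi$.

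Where $\alpha=0$ we have $\beta\le0$, so $\Pi_+=0$. Where $\alpha=M$ we have $\Pi_+=\binom y2+(n-1)(M-y)$ for some $0\le y\le M$. This is at least $\binom r2$ when $y\ge r$. It is also at least $\binom r2$ when $y<r$, because then
\[
\binom r2-\binom y2\le(r-1)(r-y)\le(n-1)(M-y).
\]
So each of the two arcs of $C$ between these two points contributes at least $\binom r2$.
\end{proof}

\subsection{The degree-dominating terms}\label{ss.dominate}

A \emph{chord} of a route $\gamma$ is a segment in $\Omega(\gamma)$ with both ends on circles of $\gamma$. A sequence of routes $(\gamma_1,\dots,\gamma_k)$ is \emph{nested} if $\Omega(\gamma_1)\supseteq\dots\supseteq\Omega(\gamma_k)$. It is \emph{taut} if it is nested and no $\gamma_i$ has a chord. A nested sequence defines the function
\begin{equation}\label{e.nested}
a(R)=\#\{i:R\subset\Omega(\gamma_i)\}.
\end{equation}
This is a labeling, because $k\le n$. It determines the sequence, because $U_i=\Omega(\gamma_i)$.

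\begin{lem}\label{l.loss}
\leavevmode
\begin{enumerate}[\rm(a)]
\item For every labeling $a$ there is an $f\in\F_k$ with $\loss(a)\ge E(f)$. The inequality is strict unless $a$ comes from a taut sequence with sum $f$.
\item The labeling of a taut sequence with sum $f$ is regular. It has $\loss(a)=E(f)$ and $\Lambda(a)\equiv|f|\pmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
First suppose that $a$ comes from a nested sequence. We claim that $\sum_cu_cu_c'=0$ if and only if the sequence is taut.

The labeling is constant inside each vertex circle of $\Gamma$. A segment that is not in $\Sigma$ joins two distinct circles, so it lies outside at least one of them. That circle is strictly inside a vertex circle of $\Gamma$, and so $u=0$ at this end. For a segment $c$ in $\Sigma$ with an end on $C$, formula \eqref{e.nested} gives
\[
u=\#\{i:\ C\text{ is on }\gamma_i\text{ and }c\subset\Omega(\gamma_i)\}.
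\]
So a chord has $u_cu_c'>0$. Conversely, suppose that $u_cu_c'>0$. Then there are $i\le i'$ such that $c\subset\Omega(\gamma_{i'})$ joins a circle $C$ of $\gamma_i$ to a circle of $\gamma_{i'}$. The circle $C$ meets the closure of $\Omega(\gamma_{i'})$. It is not contained in $\Omega(\gamma_{i'})$, since $\Omega(\gamma_{i'})\subseteq\Omega(\gamma_i)$. So $C$ is on $\gamma_{i'}$, and $c$ is a chord of $\gamma_{i'}$. This proves the claim.

(a) Take the routes $\gamma_i$ of Lemma \ref{l.level}, and let $f$ be their sum. If $C$ is on $\gamma_i$, then there are outer labels $\ge i$ and $<i$ along $C$. So two outer labels along $C$ differ by at least $f(C)$, and $f(C)\le k\le n$. By \eqref{e.split} and Lemmas \ref{l.level} and \ref{l.circle},
\[
\loss(a)\ge|f|+\sum_C\binom{f(C)}2+\sum_cu_cu_c'\ge E(f).
\]
Suppose that equality holds. By Lemma \ref{l.level}, the $\gamma_i$ are nested and $a$ is given by \eqref{e.nested}. By the claim, the sequence is taut.

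(b) We have $u_cu_c'=0$ for every $c$, so regularity follows from $u+\phi_c\le n$. Only segments in $\Sigma$ can have $\phi_c\ne0$. Let $C$ be a vertex of $\Gamma$. For each of the $f(C)$ routes $\gamma_i$ through $C$, the part of $C$ adjacent to $\Omega(\gamma_i)$ is a nonempty proper arc, and these arcs are nested. So around $C$, the difference between the outer and inner labels rises monotonically from $0$ to $f(C)$ and falls monotonically back. Hence $B_C=2\binom{f(C)}2$, and \eqref{e.split} gives $\loss(a)=E(f)$. Finally, \eqref{e.levels} gives $\Lambda(a)\equiv\sum_ib_i=|f|$.
\end{proof}

Let $\Phi(k)$ be the minimum of $E$ on $\F_k$. On nonnegative integer functions, $E$ is strictly increasing in each coordinate. In particular $\Phi$ is strictly increasing.

\begin{lem}\label{l.taut}
Every $f\in\F_k$ with $E(f)=\Phi(k)$ is the sum of exactly one taut sequence.
\end{lem}

\begin{proof}
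For existence it suffices, by minimality, to find a taut sequence of $k$ routes with sum at most $f$.

We first find a nested one. Write $f$ as a sum of $k$ routes. For a face $R$ of $\Gamma$, let $\nu(R)$ be the number of these routes that have $R$ on the same side as $z_+$. The values of $\nu$ around a vertex $C$ differ by at most $f(C)$. For $1\le i\le k$, let $V_i$ be the component of $R_+$ in the subgraph of the dual graph induced by $\{\nu\ge i\}$. Let $V_i'$ be the component of $R_-$ in the subgraph induced by the complement of $V_i$. Both $V_i'$ and its complement are connected in the dual graph. So the edges of $\Gamma$ between them form a simple cycle, which is a route $\gamma_i$. These routes are nested. Each edge of $\gamma_i$ has $\nu\ge i$ on one side and $\nu<i$ on the other. So at most $f(C)$ of the routes $\gamma_i$ pass through $C$.

Next we remove chords. Let $i$ be the largest index such that $\gamma_i$ has a chord $c$. The chord cuts $\Omega(\gamma_i)$ in two. The piece containing $R_+$ is $\Omega(\gamma')$ for a route $\gamma'$ whose vertices are among those of $\gamma_i$. If $i<k$, then $c$ is not in $\Omega(\gamma_{i+1})$, since otherwise it would be a chord of $\gamma_{i+1}$. Hence the connected set $\Omega(\gamma_{i+1})$ lies in $\Omega(\gamma')$. So replacing $\gamma_i$ by $\gamma'$ keeps the sequence nested, does not increase its sum, and shrinks $\Omega(\gamma_i)$. After finitely many such steps the sequence is taut.

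For uniqueness, take a taut sequence with sum $f$. No vertex in the support of $f$ lies in $\Omega(\gamma_k)$, and no edge in $\Omega(\gamma_k)$ joins two vertices of the support. So $\gamma_k$ is the boundary of the face containing $z_+$ of the subgraph of $\Gamma$ induced by the support. Thus $f$ determines $\gamma_k$. Repeating this argument with $f-\gamma_k$ determines the rest of the sequence.
\end{proof}

\subsection{Proof of Theorem \ref{t.bracket}}\label{ss.proof}

\begin{prop}\label{p.tau}
For $0\le k\le n$,
\[
\tau_k=(-1)^{n|s_+(D_0)|}\Bigg(\sum_{f\in\F_k,\ E(f)=\Phi(k)}(-1)^{|f|}\Bigg)A^{H_n(D_0)-4\Phi(k)}+\text{terms of lower degree}.
\]
\end{prop}

\begin{proof}
Since $Z_k$ does not depend on $N$, we may take $N$ so large that every labeling that is not regular has degree less than $H_n(D_0)-4\Phi(k)$. Then Lemmas \ref{l.term}, \ref{l.loss} and \ref{l.taut} give the stated formula with $Z_k$ in place of $\tau_k$. Now $\tau_n=Z_n$. For $k<n$ we have $\tau_k=Z_k-Z_{k+1}$ and $\Phi(k+1)>\Phi(k)$.
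\end{proof}

We have $H_n(D_0)=H_n(D)-mn^2$ and
\[
\lt(\Delta_{2k}\mu_k^m)=(-1)^{m(n-k)}A^{4k+4m\binom{k+1}2-mn(n+2)}.
\]
Substituting this and Proposition \ref{p.tau} in \eqref{e.fusion} gives the formula for $\langle D^n\rangle$. The statement about $d(n+1)$ follows from the definition of $J_K$. \qed

\section{The extremal length threshold}\label{s.threshold}

Let $\Psi_k$ be the minimum of $\Psi$ on $\F_k$, so that $\psi_n=\min_{k\le n}\Psi_k$. For $f\in\F_k$ we have
\begin{equation}\label{e.psi}
2\Psi(f)=\big(\|f\|^2-mk^2\big)+\big(|f|-(m+2)k\big).
\end{equation}
Moreover $|f|\ge\ell k$ and $\|f\|^2\ge\rho k^2$, and the last inequality is strict unless $f=kf_*$.

\begin{lem}\label{l.lattice}
Let $k_0$ be a positive multiple of $p$.
\begin{enumerate}[\rm(a)]
\item Every $f\in\F_k$ has $E(f)\ge E(k_0f_*)+\rho k_0(k-k_0)$.
\item The only minimizer of $E$ on $\F_{k_0}$ is $k_0f_*$.
\item $2\Psi_k=(\rho-m)k^2+(\lambda-m-2)k+O(1)$. The error term is zero when $p$ divides $k$.
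\end{enumerate}
\end{lem}

\begin{proof}
Extend $E$ to real functions by $E(x)=\frac12\sum_Cx(C)(x(C)+1)$. Then
\[
E(x+y)=E(x)+x\cdot y+E(y).
\]
The function $E$ is bounded below. On integer functions it is nonnegative, and it vanishes only if all values are $0$ or $-1$.

Let $f\in\F_k$ and $y=f-k_0f_*$. Then $y$ is an integer function, and $f_*\cdot y\ge\rho(k-k_0)$ by \eqref{e.var}. This gives (a).

If $k=k_0$ and equality holds in (a), then $y\le0$ and $f_*\cdot y=0$. So $y$ vanishes on the support of $f_*$. Elsewhere $y=f\ge0$. Hence $y=0$, which proves (b) and the last sentence of (c).

Taking $x=kf_*$ and $y=f-x$ gives $\Phi(k)\ge\frac12(\rho k^2+\lambda k)-O(1)$. For the reverse bound, note that $f_*$ is a convex combination of routes, so some route $\gamma$ has $f_*\cdot\gamma=\rho$. Write $k=k_1+i$, where $p$ divides $k_1$ and $0\le i<p$. Then $k_1f_*+i\gamma\in\F_k$, and
\[
E(k_1f_*+i\gamma)=\tfrac12(\rho k_1^2+\lambda k_1)+\rho k_1i+O(1)=\tfrac12(\rho k^2+\lambda k)+O(1).\qedhere
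\]
\end{proof}

\begin{lem}\label{l.descent}
Let $f\in\F_k$. If $\rho>m$, then $\Psi(f)\ge0$. If $\rho=m$, then $\Psi(f)\ge\min\{0,\frac12(\lambda-m-2)k\}$.
\end{lem}

\begin{proof}
We use induction on $k$, starting from $\Psi(0)=0$. Write $f$ as a sum of $k\ge1$ routes. If $\|f\|^2>mk^2$, then one of these routes $\gamma$ has $f\cdot\gamma>mk$. Since $f\cdot\gamma$ is an integer,
\[
\Psi(f)-\Psi(f-\gamma)=f\cdot\gamma-mk-1\ge0,
\]
and the induction hypothesis applies. Otherwise $\rho=m$ and $f=kf_*$. In that case $\Psi(f)=\frac12(\lambda-m-2)k$ by \eqref{e.psi}.
\end{proof}

\subsection{Proof of Theorem \ref{t.beyond}}

Let $m>\rho$. By Lemma \ref{l.lattice}(c), all sufficiently large $n$ satisfy
\begin{equation}\label{e.top}
\Psi_n<\Psi_k\quad\text{for every }k<n.
\end{equation}
So $\psi_n=\Psi_n$. By Lemma \ref{l.lattice}(c) again, the lower bound for $d(n+1)$ in Theorem \ref{t.bracket} is $g(n+1)+O(1)$. It is exactly $g(n+1)$ when $p$ divides $n$. In particular $d-g$ is bounded below.

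(a) Let $n$ be a large multiple of $p$. By \eqref{e.top} and Lemma \ref{l.lattice}(b), the only function that attains $\psi_n$ is $nf_*$. So $\varepsilon_n=\pm1$, and Theorem \ref{t.bracket} gives the claim. If $m=\rho$ and $\lambda<m+2$, then \eqref{e.top} holds for positive multiples $n$ of $p$ by Lemma \ref{l.descent}, and the same argument applies.

(b) Every $f\in\F_n$ has $|f|\equiv\ell n\pmod2$. By \eqref{e.top}, for large $n$ all the terms of $\varepsilon_n$ have the same sign. So $\varepsilon_n\ne0$.

(c) Let $I_k=\Delta_{2k}\mu_k^m\tau_k$ be the terms of \eqref{e.fusion}. Let $k_0$ be the multiple of $p$ with $n-p<k_0\le n$. By Proposition \ref{p.tau},
\[
\deg I_k\le H_n(D)-2m(n^2+n)-4\Psi_k,
\]
and by Lemma \ref{l.lattice}(b) equality holds for $k=k_0$. For large $n$, \eqref{e.top} then shows that $\deg I_k<\deg I_{k_0}$ for all $k<k_0$. Also $\Psi_{k_0}-\Psi_n=O(n)$. So it suffices to show that, for large $n$, the nonzero terms among $I_n,\dots,I_{n-p+1}$ have distinct degrees, since then $\deg\langle D^n\rangle\ge\deg I_{k_0}$.

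Fix $0\le i<p$. Take $N=2n$ in \eqref{e.shadow}, and insert \eqref{e.tet}. This writes $\tau_{n-i}(n)$ as a difference of two finite multisums, over lattice points subject to linear inequalities. The summands are products of signs with linear exponents, powers of $A$ with quadratic exponents, and quantum factorials of linear forms and their inverses. Such a sequence is $q$-holonomic \cite{GL05,GL16}. The degree of a $q$-holonomic sequence is eventually a quadratic quasi-polynomial \cite{Gar11b}. Thus, on each residue class of a suitable modulus, the sequence $\tau_{n-i}(n)$ either is eventually zero or has degree eventually equal to a polynomial in $n$.

The $p$ sequences $\tau_{n-i}(n)$ do not depend on $m$, so one modulus works for all $i$ and all $m$. For $i\ne i'$, the difference $\deg\mu_{n-i}-\deg\mu_{n-i'}$ is a nonzero polynomial in $n$. So on a given residue class, the polynomials $\deg I_{n-i}$ and $\deg I_{n-i'}$ coincide for at most one value of $m$. Excluding finitely many values of $m$ completes the proof. \qed

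\subsection{Proof of Theorem \ref{t.sharp}}

Assume (3). Both brackets in \eqref{e.psi} are nonnegative, so $\psi_n=\Psi(0)=0$. If $f\in\F_k$ and $\Psi(f)=0$, then $|f|=(m+2)k$, and so $\varepsilon(f)=1$. Hence $\varepsilon_n\ge1$ for every $n$, and Theorem \ref{t.bracket} gives (1). Clearly (1) implies (2).

Now assume that (3) fails. We show that \eqref{e.lee} fails for infinitely many $n$. If $\rho<m$, or if $\rho=m$ and $\lambda<m+2$, this follows from Theorem \ref{t.beyond}(a).

In the remaining cases $\rho\ge m$, so $\ell\le m+1$. Moreover $\Psi\ge0$ by Lemma \ref{l.descent}, so $\psi_n=0$ for all $n$. A shortest route $\gamma$ has $\Psi(\gamma)=\ell-m-1$, and this forces $\ell=m+1$. By Theorem \ref{t.bracket}, it suffices to show that $\varepsilon_n=0$ for infinitely many $n$. We do so by pairing off the zeros of $\Psi$.

For $f\in\F_k$ put $\delta(f)=f\cdot\gamma-mk$. Since $|\gamma|=m+1$, we have
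\begin{equation}\label{e.pair}
\Psi(f+\gamma)=\Psi(f)+\delta(f),\qquad \delta(f+\gamma)=\delta(f)+1,\qquad \varepsilon(f+\gamma)=-\varepsilon(f).
\end{equation}
Let $f\in\F_k$ be a zero of $\Psi$. Then $\delta(f)\ge0$. If $\delta(f)=0$, then $f+\gamma$ is a zero with $\delta=1$.

Suppose that $\delta(f)\ge1$, and write $f$ as a sum of $k$ routes. One of them, say $\gamma'$, has $\gamma'\cdot\gamma\ge m+1$, so it passes through every vertex of $\gamma$. If $\gamma'$ had any other vertex, then $f-\gamma'+\gamma\in\F_k$ would have negative $\Psi$. So $\gamma'$ and $\gamma$ have the same vertices, and $f-\gamma\in\F_{k-1}$. By \eqref{e.pair},
\[
0\le\Psi(f-\gamma)=1-\delta(f).
\]
Thus $\delta(f)=1$, and $f-\gamma$ is a zero with $\delta=0$.

The zeros of $\Psi$ therefore fall into disjoint pairs $\{f,f+\gamma\}$ with opposite signs. It follows that $\varepsilon_n=0$ whenever $\F_n$ contains no zero, that is, whenever $\Psi_n>0$. If $\rho>m$ or $\lambda>m+2$, this holds for all large $n$ by Lemma \ref{l.lattice}(c). If $\rho=m$ and $\lambda=m+2$, let $n=k_0-1$, where $k_0$ is a multiple of $p$. Lemma \ref{l.lattice}(a) gives
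\[
\Psi_n\ge E(k_0f_*)-mk_0-m\binom{k_0}2-(k_0-1)=\Psi(k_0f_*)+1=1.
\]
So (2) fails in every case. \qed

\begin{rem}
Under condition (3), the first paragraph of the proof shows that the coefficient of $v^{d(n)}$ is $\pm1$ unless $\rho=m$ and $\lambda=m+2$. In that case every multiple of $pf_*$ is a zero of $\Psi$, and the coefficient is unbounded. This is the behavior that Lee and van der Veen \cite{LV18} discovered for $P(5,-3,5)$, where $\rho=m=3$ and $\lambda=5$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{c.slope}]
The coefficient of $n^2$ in $h_n(D)$ is $-2c_-(D)$. If $\rho<m$, apply Theorem \ref{t.beyond}. If $\rho\ge m$ and $\ell\ge m+2$, apply Theorem \ref{t.sharp}. Since $\rho\le\ell$, the only case left is $\rho=\ell=m$. Then a shortest route has squared norm $\rho$, so it equals $f_*$, and $\lambda=m$ and $p=1$. Now apply Theorem \ref{t.beyond}(a).
\end{proof}

\section{Boundary slope and Euler characteristic}\label{s.surface}

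We deduce Corollary \ref{c.ssc} from Theorem \ref{t.sharp} by the argument of \cite[Section 4]{Lee}. When $d(n)$ is a polynomial, the half of the Strong Slope Conjecture that concerns $d(n)$ holds as soon as there is an essential spanning surface $F$ with two properties. Its boundary slope must be the coefficient of $n^2$, and $-2\chi(F)$ must be the coefficient of $n$. The other half concerns the maximum degree, and it is known for $-$-adequate knots \cite{FKP11,FKP13,KT15}.

\begin{proof}[Proof of Corollary \ref{c.ssc}]
Let $D=\partial F_G$. All the positive weights are at least $2$, so $\partial F_{G/e}$ is $+$-adequate and $D$ is near-adequate. By Theorem \ref{t.sharp}, the coefficients of $n^2$ and $n$ in $d(n)$ are
\[
-2c_-(D)+2m\qquad\text{and}\qquad 2\big(c(D)-|s_+(D)|-m\big).
\]
The surface $F_G$ is the state surface of the state that differs from the all-$+$ state at the $m$ inserted crossings. This state has $|s_+(D)|+m$ circles, so $-\chi(F_G)=c(D)-|s_+(D)|-m$. The all-$+$ state surface has boundary slope $-2c_-(D)$, and each change from a $+$- to a $-$-resolution adds $2$ to the slope \cite{FKP13}. So $F_G$ has slope $-2c_-(D)+2m$.

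For essentiality we use the theorem of Ozawa and Rubinstein \cite[Theorem 2.15]{OR12}. Let $G$ be $2$-connected, with one weight at most $-2$ and all other weights at least $2$. The theorem states that $F_G$ is essential, except possibly when the negative edge has weight $-2$ and is parallel to an edge of weight $2$ or $3$. Such a parallel edge would give $\ell\le3$, contrary to $\ell\ge m+2$.

Finally, $D$ is $-$-adequate. In the all-$-$ state, a crossing in a positive band joins the circles of the two faces of $G\setminus e$ next to that band. These faces are distinct, because $G\setminus e$ has no bridge. The negative band gives a chain of $m-1\ge1$ small circles, and each of its segments joins one of these circles to a different circle.
\end{proof}

\end{document}
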